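\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SDR}[1]{(\mathtt{SDR})_{#1}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for the $\A$-truncated $K$-moment problem]
{A short convergence proof for the $\A$-truncated $K$-moment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $y$ be a real vector indexed by a finite set $\A\subseteq\N^n$, and let
$K\subseteq\re^n$ be a compact basic semialgebraic set. Nie proved that a hierarchy
of semidefinite programs with a generic sum of squares objective recovers, in the limit,
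a measure on $K$ with moments $y$ and at most $|\A|$ atoms, whenever $y$ has a
representing measure on $K$. He also gave conditions under which the hierarchy
finds the measure, or detects that none exists, at a finite order.
We give a short proof of these results. Its main step multiplies a minimizer by the
square of a polynomial close to $1$ and applies the inverse function theorem.
This step yields asymptotic and finite convergence together, and the only
result on moments that we import is the flat extension theorem of Curto and Fialkow.
The proof also shows that the whole sequence of minimizers converges for every
admissible degree of the objective, and that the nonsingularity assumption in Nie's
finite convergence theorem is unnecessary.
\end{abstract}

\keywords{truncated moment problem, flat extension, representing measure,
semidefinite relaxation, reweighting}
\subjclass[2020]{44A60, 47A57, 90C22, 90C23}

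\maketitle

\section{Introduction}

Fix a nonempty finite set $\A\subseteq\N^n$. Write $\re[x]_\A$ for the span of the
monomials $x^\alpha$ with $\alpha\in\A$, and $\deg(\A)$ for their largest degree. Let
\[
K=\{x\in\re^n:\ h_1(x)=\cdots=h_{m_1}(x)=0,\ g_1(x)\ge0,\ldots,g_{m_2}(x)\ge0\}
\]
be given by real polynomials and contained in a ball $\|x\|_2\le\rho$, with $\rho>0$.
By a \emph{$K$-measure} we mean a finite nonnegative Borel measure on $K$.
A vector $y\in\re^\A$ \emph{admits} the $K$-measure $\mu$ if
$y_\alpha=\int x^\alpha\,d\mu$ for every $\alpha\in\A$.\footnote{Allowing infinite
mass gives the same vectors $y$. Indeed, put $\phi=\sum_{\alpha\in\A}|x^\alpha|$.
Then $y$ is the integral of $(x^\alpha/\phi)_{\alpha\in\A}$ against the finite measure
$\phi\,d\mu$ on $\{\phi>0\}$, and the mean of a random vector lies in the convex hull
of its range.}
The $\A$-truncated $K$-moment problem is to find such a measure, preferably with few
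atoms, or to certify that there is none. Nie \cite{Nie14} solved it by a hierarchy
of semidefinite programs. This paper gives a simpler proof that the hierarchy works.

\subsection{The semidefinite hierarchy}

Put $b:=\rho^2-\|x\|_2^2$ and
\[
G:=\{1,\ b,\ g_1,\ldots,g_{m_2},\ \pm h_1,\ldots,\pm h_{m_1}\}.
\]
Let $\re[x]_t$ be the space of polynomials of degree at most $t$, with
$\re[x]_\infty=\re[x]$. For $k\in\N\cup\{\infty\}$, let $T_k$ be the cone of finite sums
of terms $qp^2$, where $q\in G$, $p\in\re[x]$ and $\deg(qp^2)\le 2k$.
Let $C_k$ be the cone of linear functionals on $\re[x]_{2k}$ that are nonnegative on $T_k$.

Throughout, $d>\deg(\A)$ is an even integer, and $\Sigma_{n,d}$ is the cone of
sums of squares in $\re[x]_d$. For $R\in\Sigma_{n,d}$ and $d/2\le k\le\infty$, consider
\[
\SDR{k}:\qquad
v_k(R):=\inf\{L(R):\ L\in C_k,\ \ L(x^\alpha)=y_\alpha\ \ (\alpha\in\A)\}.
\]
For finite $k$, this is the semidefinite program \cite[(4.1)]{Nie14} in the variables
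$w_\alpha=L(x^\alpha)$. The order $k=\infty$ serves only in the proofs.

Call $\re[x]_\A$ \emph{$K$-full} if it contains a polynomial that is positive on $K$.
The main result of \cite{Nie14}, which comprises Proposition~5.2 and
Theorems~5.3 and~5.5 there, has two parts.
If $\re[x]_\A$ is $K$-full and $y$ admits no $K$-measure, then $\SDR{k}$ is eventually
infeasible. If $y$ admits a $K$-measure, then the following hold for almost every $R$
(flatness is recalled in Section~\ref{sec:back}).
\begin{itemize}
\item[i)] The minimizers, truncated at any large even degree, are bounded and
accumulate only at flat extensions of $y$. They converge if $d$ is large enough.
\item[ii)] Under a nonsingularity assumption on the constraints, a flat extension appears
at a finite order if the dual of the moment problem has a maximizer with a sum of
squares certificate. There is also a converse.
\item[iii)] The measures obtained in either way have at most $|\A|$ atoms.
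\end{itemize}

\subsection{Earlier work}

Building on Helton and Nie \cite{HN12}, the paper \cite{Nie14} proves i) and ii)
by different methods. For i) and iii), Putinar's theorem \cite{Put} represents a limit
of minimizers by a measure. An analysis of extreme points, which uses a
Tchakaloff-type theorem and zero-dimensional ideals, then bounds its support.
For ii), discriminants and B\'ezout's theorem show that an auxiliary polynomial
optimization problem has finitely many critical points, so that the flat truncation
theorem of \cite{NieFT} applies. The infeasibility statement uses Putinar's theorem
again, with a representation theorem of Fialkow and Nie \cite{FN12}.

Huang, Nie and Yuan \cite{HNY22} extend the method to unbounded sets and obtain
flatness by the same route. In \cite{HNY23}, they derive finite convergence and flatness
from optimality conditions at the zeros of an optimal dual polynomial. For polynomial
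optimization, Baldi and Mourrain \cite{BM} characterize flat truncation by the
zero-dimensionality of the support of a quadratic module.
Gamertsfelder and Mourrain \cite{GM} obtain convergence rates from an effective
Positivstellensatz, and prove convergence of minimizers when the optimal measure is unique.
Halaseh, Magron and Skomra \cite{HMS} give a short proof of a different result of
\cite{Nie14}, on attainment of the dual optimum.

\subsection{Contributions}

We prove flatness directly for the functionals, before any measure is constructed.
If $L\in C_k$ and $u\in\re[x]_d$, then $p\mapsto L((1+u)^2p)$ belongs to $C_{k-d}$.
By the inverse function theorem, such reweightings move the restriction of $L$ to
$\re[x]_d$ in every direction that annihilates the kernel of its $d$th moment matrix.
For generic $R$, however, all minimizers of $\SDR{k-d}$ agree on $\re[x]_d$.
Comparing the two facts gives, for large $k$,
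\[
v_{k-d}(R)=v_k(R)\quad\Longrightarrow\quad
\text{every minimizer of $\SDR{k}$ has a flat truncation,}
\]
and its rank is at most $|\A|$. At $k=\infty$ the hypothesis is automatic, and we obtain
i), iii) and the infeasibility statement. At finite $k$ we obtain ii).
The theorems of Putinar, Tchakaloff and Fialkow--Nie, the flat truncation theorem of
\cite{NieFT}, and discriminants are no longer needed.
The conclusions also improve in two ways.
\begin{itemize}
\item In i), the whole sequence converges for every even $d>\deg(\A)$.
\item In ii), the nonsingularity assumption \cite[Assumption~5.4]{Nie14} is removed.
\end{itemize}

Several ingredients are borrowed. Testing extremality of a measure by perturbing its
density is classical; see Douglas \cite{Dou}. Reweighting a functional by a square is a
standard tool for rounding sum of squares relaxations \cite{BKS14,BKS17}.
Generic uniqueness is the starting point of \cite{Nie14}, where it is applied to the
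exact moment problem; here it is applied at every order. The induction on the degree in
Proposition~\ref{pr:flat} follows \cite[Lemma~3.5]{Nie14} and \cite[Lemma~5.7]{Lau09}.
Lemmas~\ref{lm:bound} and~\ref{lm:dual} are standard
(see \cite[Proposition~5.1]{Nie14} and \cite{JH,Tac}), and we include their proofs.
The step for which we know no earlier source is Lemma~\ref{lm:reweight}, with its use in
Proposition~\ref{pr:flat}.

Section~\ref{sec:back} states the results that we quote.
Section~\ref{sec:prop} proves the implication above, and
Section~\ref{sec:cvg} deduces the convergence theorems.
Section~\ref{sec:appl} specializes them to completely positive matrices.

\section{Backgrounds}\label{sec:back}

\noindent{\bf Notation.}
For a linear functional $L$ on polynomials, $L|_t$ is its restriction to $\re[x]_t$, and
$L|_\A:=(L(x^\alpha))_{\alpha\in\A}$. For $p=\sum p_\alpha x^\alpha\in\re[x]_\A$, put
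$\langle p,y\rangle:=\sum p_\alpha y_\alpha$. The letter $t$ always denotes a finite
integer, and $\infty-d=\infty$. We write $L_j\to L$ if $L_j(p)\to L(p)$ for every
polynomial $p$, where $L_j(p)$ need only be defined for large $j$.

Let $U$ be the interior of $\Sigma_{n,d}$ in $\re[x]_d$. Since $\Sigma_{n,d}$ is a convex
cone that spans $\re[x]_d$, the set $U$ is nonempty and $\Sigma_{n,d}\setminus U$ has
Lebesgue measure zero.

\subsection{Flat truncations}

Let $L\in C_k$ and $t\le k$. The \emph{moment matrix} $M_t(L)$ is the matrix of the
positive semidefinite form $(p,q)\mapsto L(pq)$ on $\re[x]_t$. Its kernel is
\[
N_t=N_t(L):=\{f\in\re[x]_t:\ L(f^2)=0\},
\]
so $\rank M_t(L)=\dim\re[x]_t/N_t$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
L(fp)=0\qquad\text{for all } f\in N_t,\ p\in\re[x]_k .
\end{equation}
Put $d_K:=\max_{q\in G}\lceil\deg(q)/2\rceil\ge1$. For $d_K\le t\le k$, the truncation
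$L|_{2t}$ is \emph{flat} if
\[
\rank M_{t-d_K}(L)=\rank M_t(L).
\]
The semidefiniteness conditions that \cite{Nie14} includes in this definition hold
automatically, because $L|_{2t}\in C_t$.

\begin{theorem}[Curto and Fialkow \cite{CF05}; see also \cite{Lau05}]\label{thm:CF}
If $L\in C_k$ and $L|_{2t}$ is flat, then exactly one $K$-measure $\mu$ satisfies
$L(p)=\int p\,d\mu$ for all $p\in\re[x]_{2t}$. Its support consists of
$\rank M_t(L)$ points.
\end{theorem}

\subsection{Dual problems}

Let $g_B:=(g_1,\ldots,g_{m_2},b)$. As in \cite{Nie14}, the cone $Q_k(g_B)$ is defined like
$T_k$ but without the generators $\pm h_i$, and $I_{2k}(h)$ consists of the sums
$\sum h_i\phi_i$ with each $\deg(h_i\phi_i)\le2k$. The identity
$4h_i\phi=h_i(\phi+1)^2-h_i(\phi-1)^2$ shows that
\begin{equation}\label{eq:cones}
T_k\subseteq I_{2k}(h)+Q_k(g_B)\subseteq T_\infty=\bigcup_{j\in\N}T_j .
\end{equation}
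All these polynomials are nonnegative on $K$. The finite convergence theorem refers
to the problems
\begin{align}
&\max_{p\in\re[x]_\A}\ \langle p,y\rangle\quad\text{s.t.}\quad
R-p\ge0\ \text{ on } K, \label{eq:D}\\
&\max_{p\in\re[x]_\A}\ \langle p,y\rangle\quad\text{s.t.}\quad
R-p\in I_{2k}(h)+Q_k(g_B). \label{eq:Dk}
\end{align}

\subsection{Convexity}

We use two facts about finite-dimensional spaces. A finite concave function on an open
convex set is differentiable almost everywhere \cite[Theorem~25.5]{Roc}.
If a point lies outside a nonempty convex cone, then some nonzero linear functional is
nonnegative on the cone and nonpositive at the point
\cite[Theorems~11.3 and~11.7]{Roc}. The cone need not be closed.

\section{Properties of the relaxations}\label{sec:prop}

\subsection{Bounds and duality}

\begin{lem}\label{lm:bound}
\begin{itemize}
\item[(i)] If $L\in C_k$ and $|\gamma|\le2k$, then $|L(x^\gamma)|\le\rho^{|\gamma|}L(1)$.
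\item[(ii)] For each $R\in U$ there is $\epsilon>0$ such that $\epsilon L(1)\le L(R)$
for all $k\ge d/2$ and $L\in C_k$.
\item[(iii)] If $L_j\in C_{k_j}$, $k_j\to\infty$, and $L_j(1)$ is bounded, then a
subsequence of $(L_j)$ converges to an element of $C_\infty$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For $|\alpha|<k$ we have
$(\rho^2-x_i^2)x^{2\alpha}=b\,x^{2\alpha}+\sum_{j\ne i}(x_jx^\alpha)^2\in T_k$.
By induction, $L(x^{2\alpha})\le\rho^{2|\alpha|}L(1)$ for $|\alpha|\le k$.
Now write $\gamma=\alpha+\beta$ with $|\alpha|,|\beta|\le k$ and apply Cauchy--Schwarz.

(ii) Choose $\epsilon>0$ with $R-\epsilon\in\Sigma_{n,d}\subseteq T_{d/2}$.

(iii) By (i) and a diagonal argument, a subsequence converges on every monomial.
The limit is nonnegative on each $T_k$.
\end{proof}

\begin{lem}\label{lm:dual}
Let $R\in U$ and $d/2\le k<\infty$. If $\SDR{k}$ is feasible, then
\[
v_k(R)=\sup\{\langle p,y\rangle:\ p\in\re[x]_\A,\ R-p\in T_k\}.
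\]
\end{lem}

\begin{proof}
Call the supremum $\sigma$. Taking $p=0$ gives $\sigma\ge0$, and applying feasible
functionals to $R-p$ gives $\sigma\le v_k(R)$. Let $c>\sigma$. The point $(R,c)$ lies
outside the convex cone
\[
\{(p+f,\langle p,y\rangle):\ p\in\re[x]_\A,\ f\in T_k\}\subseteq\re[x]_{2k}\times\re .
\]
Hence there is a pair $(L,\lambda)\ne(0,0)$ with $L(R)\le\lambda c$ and
$L(p+f)\ge\lambda\langle p,y\rangle$ for all such $p,f$. The second condition means that
$L\in C_k$ and $L|_\A=\lambda y$. If $\lambda\le0$, then $L(R)\le0$, so $L=0$ by
Lemma~\ref{lm:bound}, and then $0\le\lambda c$ forces $\lambda=0$, a contradiction.
So $\lambda>0$, the functional $L/\lambda$ is feasible, and $v_k(R)\le c$.
\end{proof}

\subsection{Generic objectives}

Suppose that $\SDR{\infty}$ is feasible. This holds if $y$ admits a $K$-measure, since
integration against a $K$-measure belongs to $C_\infty$. Restricting a feasible functional
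to a lower order keeps it feasible, so
\[
0\le v_{d/2}(R)\le v_{d/2+1}(R)\le\cdots\le v_\infty(R)<\infty\qquad(R\in U).
\]
Each $v_k$ is an infimum of linear functions, hence concave on $U$.
Call $R\in U$ \emph{generic} if every $v_k$, $d/2\le k\le\infty$, is differentiable at $R$.
There are countably many orders, so almost every $R\in\Sigma_{n,d}$ is generic.

Let $L$ be a minimizer of $\SDR{k}$ for a generic $R$. The function
$S\mapsto L(S)-v_k(S)$ is nonnegative on $U$ and vanishes at $R$. Hence $L|_d$ is the
derivative of $v_k$ at $R$. In particular,
\begin{equation}\label{eq:unique}
\text{for generic $R$, all minimizers of $\SDR{k}$ agree on $\re[x]_d$.}
\end{equation}

\subsection{Reweighting and flatness}

\begin{lem}\label{lm:reweight}
Let $2d\le k\le\infty$ and $L\in C_k$. Let $\ell$ be a linear functional on $\re[x]_d$
that vanishes on $N_d(L)$. Then for every sufficiently small $s>0$ there is
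$L'\in C_{k-d}$ with $L'|_d=L|_d+s\ell$.
\end{lem}

\begin{proof}
Write $\re[x]_d=W\oplus N_d$. For $u\in W$, define
\[
L_u(p):=L\big((1+u)^2p\big),\qquad p\in\re[x]_{2(k-d)} .
\]
Since $(1+u)^2T_{k-d}\subseteq T_k$, we have $L_u\in C_{k-d}$.
The polynomial map $u\mapsto L_u|_W$, from $W$ to its dual space, sends $0$ to $L|_W$.
Its derivative at $0$ sends $u$ to the functional $p\mapsto2L(up)$. This derivative is
invertible, because $L(u^2)>0$ for all nonzero $u\in W$. By the inverse function theorem,
for small $s$ there is $u\in W$ with $L_u=L+s\ell$ on $W$. Both sides vanish on $N_d$,
by \eqref{eq:cs} and $\deg(1+u)^2\le2d\le k$. So we can take $L'=L_u$.
\end{proof}

\begin{prop}\label{pr:flat}
Suppose that $\SDR{\infty}$ is feasible and $R$ is generic. Let $2d\le k\le\infty$ satisfy
$v_{k-d}(R)=v_k(R)$, which is no restriction if $k=\infty$. Then every minimizer $L$ of
$\SDR{k}$ satisfies
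\begin{equation}\label{eq:span}
\re[x]_t=\re[x]_\A+N_t(L)\qquad\text{for }\ \deg(\A)\le t<k .
\end{equation}
Consequently, $L|_{2t}$ is flat and $\rank M_t(L)\le|\A|$ whenever
$\deg(\A)+d_K\le t<k$.
\end{prop}

\begin{proof}
First, suppose that \eqref{eq:span} fails for $t=d$. Then a nonzero functional $\ell$ on
$\re[x]_d$ vanishes on $\re[x]_\A+N_d$. Changing its sign if necessary, we may assume
$\ell(R)\le0$. Take $L'$ from Lemma~\ref{lm:reweight}. Both $L'$ and $L|_{2(k-d)}$ are
feasible for $\SDR{k-d}$, with objective values at most $v_k(R)=v_{k-d}(R)$.
So both are minimizers. They differ on $\re[x]_d$, which contradicts \eqref{eq:unique}.
Thus \eqref{eq:span} holds for $t=d$. Intersecting with $\re[x]_t$ gives it for
$\deg(\A)\le t\le d$.

Second, suppose that \eqref{eq:span} holds for some $t$ with $d\le t\le k-2$.
For $f\in N_t$, \eqref{eq:cs} gives $L((x_if)^2)=L(f\cdot x_i^2f)=0$, so
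$x_iN_t\subseteq N_{t+1}$. Also $x_i\re[x]_\A\subseteq\re[x]_d$, because $d>\deg(\A)$.
Therefore
\[
\re[x]_{t+1}=\re+\sum_{i=1}^nx_i\re[x]_t\subseteq\re[x]_d+N_{t+1}=\re[x]_\A+N_{t+1},
\]
and \eqref{eq:span} follows by induction.

Finally, \eqref{eq:span} identifies $\re[x]_t/N_t$ with
$\re[x]_\A/\{a\in\re[x]_\A: L(a^2)=0\}$. Hence $\rank M_t(L)$ is at most $|\A|$ and is
constant for $\deg(\A)\le t<k$.
\end{proof}

\section{Convergence Analysis}\label{sec:cvg}

\subsection{Asymptotic convergence}

The following theorem contains Proposition~5.2 and Theorem~5.3 of \cite{Nie14}.

\begin{theorem}\label{thm:asymp}
Suppose that $y$ admits a $K$-measure, or only that $\SDR{\infty}$ is feasible.
Let $R$ be generic, as almost every $R\in\Sigma_{n,d}$ is. Then $\SDR{k}$ has a minimizer
for every $k\ge d/2$. For any choice of minimizers $L_k$, the following hold.
\begin{itemize}
\item[(i)] Among the $K$-measures admitted by $y$, exactly one, $\mu^*$, minimizes
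$\int R\,d\mu$. Its support has at most $|\A|$ points.
\item[(ii)] We have $L_k(p)\to\int p\,d\mu^*$ as $k\to\infty$, for every $p\in\re[x]$.
For each $t\ge\deg(\A)+d_K$, the limit of $L_k|_{2t}$ is a flat extension of $y$.
\item[(iii)] If some $L_k|_{2t}$ with $2t\ge d$ is flat, then its measure is $\mu^*$,
and $v_k(R)=v_\infty(R)$.
\end{itemize}
\end{theorem}

\begin{proof}
For finite $k$, the sublevel sets of $\SDR{k}$ are compact by
Lemma~\ref{lm:bound}(i) and (ii), so minimizers exist. They satisfy
$\epsilon L_k(1)\le L_k(R)\le v_\infty(R)$. By Lemma~\ref{lm:bound}(iii), every
subsequence of $(L_k)$ has a further subsequence that converges to some $L\in C_\infty$.
We have $L|_\A=y$ and $L(R)\le v_\infty(R)$, so $L$ is a minimizer of $\SDR{\infty}$.

This minimizer is unique. Indeed, if $L$ and $L'$ are minimizers, then so is $(L+L')/2$.
By Proposition~\ref{pr:flat} with $k=\infty$, every polynomial has the form $a+f$ with
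$a\in\re[x]_\A$ and $L(f^2)+L'(f^2)=0$. Then $L(f)=L'(f)=0$ by \eqref{eq:cs}, and so
$L(a+f)=\langle a,y\rangle=L'(a+f)$. Denote the unique minimizer by $L^*$.
The first paragraph now shows that $L_k\to L^*$.

By Proposition~\ref{pr:flat} again, $L^*|_{2t}$ is flat, of rank at most $|\A|$, for
every $t\ge\deg(\A)+d_K$. Theorem~\ref{thm:CF} gives a $K$-measure for each of these
truncations. These measures all represent the lowest of the truncations, so they coincide.
Thus $L^*$ is integration against a unique $K$-measure $\mu^*$, whose support has at most
$|\A|$ points. Every $K$-measure admitted by $y$ gives a feasible point of $\SDR{\infty}$,
so (i) and (ii) follow.

In (iii), let $\mu$ be the measure of $L_k|_{2t}$. Since $2t\ge d$, the vector $y$ admits
$\mu$, and $\int R\,d\mu=v_k(R)\le v_\infty(R)=\int R\,d\mu^*$.
By (i), $\mu=\mu^*$ and equality holds.
\end{proof}

\subsection{Finite convergence}

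The next theorem is \cite[Theorem~5.5]{Nie14}, with the nonsingularity assumption
removed from item (ii). All orders in its statement are finite.

\begin{theorem}\label{thm:finite}
\begin{itemize}
\item[(i)] If $\re[x]_\A$ is $K$-full and $y$ admits no $K$-measure, then $\SDR{k}$ is
infeasible for all large $k$.
\item[(ii)] Let $y$ admit a $K$-measure and let $R$ be generic. Suppose that \eqref{eq:D}
has a maximizer $p^*$ such that $R-p^*\in I_{2k_1}(h)+Q_{k_1}(g_B)$ for some $k_1$.
Then for all large $k$ and every minimizer $L_k$ of $\SDR{k}$, the truncation $L_k|_{2t}$
is flat whenever $\deg(\A)+d_K\le t<k$. This includes $t=k-1\ge d/2$.
\item[(iii)] Let $R\in U$, and let the maximum in \eqref{eq:Dk} be attained for all large
$k$. Suppose that a minimizer of some $\SDR{k_2}$ has a flat truncation of degree
$2t\ge d$. Then \eqref{eq:D} has a maximizer $p^*$ such that
$R-p^*\in I_{2k_3}(h)+Q_{k_3}(g_B)$ for some $k_3$.
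\end{itemize}
\end{theorem}

\begin{proof}
(i) Suppose that $\SDR{k}$ has a feasible point $L_k$ for infinitely many $k$, and put
$\tau_k:=1/(1+L_k(1))\in(0,1]$. By Lemma~\ref{lm:bound}(iii), along a subsequence we have
$\tau_k\to\tau$ and $\tau_kL_k\to L\in C_\infty$. Then $L|_\A=\tau y$ and $L(1)=1-\tau$.
Apply Theorem~\ref{thm:asymp} to the index set $\A\cup\{0\}$ and the vector
$L|_{\A\cup\{0\}}$, for which $L$ is a feasible point of order $\infty$.
We get a $K$-measure $\mu$ of mass $1-\tau$ that is admitted by $\tau y$.
If $\tau=0$, then $\mu$ is a probability measure that annihilates $\re[x]_\A$, contrary to
$K$-fullness. If $\tau>0$, then $y$ admits $\mu/\tau$, contrary to the hypothesis.

(ii) By \eqref{eq:cones}, $R-p^*\in T_{k_0}$ for some finite $k_0\ge d/2$.
For $k\ge k_0$, the polynomial $p^*$ is admissible in the supremum of
Lemma~\ref{lm:dual}, and every admissible polynomial is feasible for \eqref{eq:D}.
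Hence $v_k(R)=\langle p^*,y\rangle$ for all $k\ge k_0$.
So Proposition~\ref{pr:flat} applies to every $k\ge\max\{k_0+d,\,2d\}$.

(iii) By Theorem~\ref{thm:CF}, $y$ admits a $K$-measure $\mu$ with
$\int R\,d\mu=v_{k_2}(R)$. Every feasible point $p$ of \eqref{eq:D} therefore satisfies
$\langle p,y\rangle=\int p\,d\mu\le v_{k_2}(R)$. Let $p^*$ be a maximizer of \eqref{eq:Dk}
at an order $k_3\ge k_2$. It is feasible for \eqref{eq:D}, and
$\langle p^*,y\rangle\ge v_{k_2}(R)$ by Lemma~\ref{lm:dual} and \eqref{eq:cones}.
So $p^*$ is a maximizer of \eqref{eq:D}.
\end{proof}

\begin{remark}
Finite convergence can be characterized without dual maximizers. Let $y$ admit a
$K$-measure and let $R$ be generic. The following are equivalent:
a) a minimizer of some finite order has a flat truncation of degree at least $d$;
b) $v_k(R)=v_\infty(R)$ for some finite $k$;
c) $v_{k-d}(R)=v_k(R)$ for some finite $k\ge\max\{2d,\,\deg(\A)+d_K+1\}$.
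Indeed, a) implies b) by Theorem~\ref{thm:asymp}(iii), b) implies c) by monotonicity,
and c) implies a) by Proposition~\ref{pr:flat} with $t=k-1$.
\end{remark}

\section{An application}\label{sec:appl}

A symmetric $n\times n$ matrix $Y$ is completely positive if it is a sum of matrices
$uu^T$ with entrywise nonnegative $u$. Following \cite[Section~6.1]{Nie14}, let
$\A=\{\alpha:|\alpha|=2\}$, let $K$ be the standard simplex, and let $y$ list the entries
of $Y$ on and above the diagonal. Then $\re[x]_\A$ is $K$-full and $d_K=1$, and we may take
the smallest admissible degree $d=4$.

If $Y$ is not completely positive, then $y$ admits no $K$-measure by
Theorem~\ref{thm:asymp}(i), and some $\SDR{k}$ is infeasible by
Theorem~\ref{thm:finite}(i). If $Y$ is completely positive, then for almost every
$R\in\Sigma_{n,4}$ the whole sequence $L_k|_6$ converges to a flat functional.
Its measure writes $Y$ as a sum of at most $n(n+1)/2$ terms $uu^T$.
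As soon as $v_{k-4}(R)=v_k(R)$ for some $k\ge8$, the truncation $L_k|_6$ is itself flat
and gives the same decomposition.

\end{document}
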